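\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Homogenization beyond shocks for a layered gas]{Homogenization beyond shocks in the inviscid limit of Navier-Stokes equations for a layered gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tb}{\bar\tau}
\newcommand{\ub}{\bar u}
\newcommand{\ttil}{\tilde\tau}
\newcommand{\util}{\tilde u}
\newcommand{\ptil}{\tilde p}
\newcommand{\vp}{\varphi}
\newcommand{\hp}{\hat\varphi}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{abstract}
We study a one-dimensional viscous gas made of thin layers with different frozen entropies, when the viscosity $\e$ and the layer thickness $\ell$ vanish together. The medium is only bounded and measurable, and its contrast is arbitrary. We first prove that every entropy shock of the averaged Euler system, of any strength, is stable up to a shift under arbitrarily large perturbations. The estimate is uniform in $\e$, and the medium enters through one explicit term. In a stationary ergodic medium this term vanishes almost surely whenever $\ell=o(\e)$, so that shocks travel at the averaged Rankine-Hugoniot speed.

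We then consider arbitrary finite-energy data, for adiabatic exponents $1<\g\le 5/3$ and for a class of media that contains all periodic ones with $\ell=O(\e)$. This includes the scaling at which the dispersion created by the layers is as strong as the viscosity. Along a subsequence, the flows converge for all time to a weak solution of the isentropic Euler equations, which may contain shocks and vacuum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the Cauchy problem for a layered viscous gas in the Lagrangian mass coordinate:
\begin{equation}\label{NS}
\begin{aligned}
&v_t-u_y=0, && t>0,\quad y\in\RR,\\
&u_t+p\Big(\frac{v}{m(y)}\Big)_y=\e\Big(\frac{u_y}{v}\Big)_y .
\end{aligned}
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$, and $\e\in(0,1]$ is the viscosity. The pressure law is
\[
p(\tau)=\kappa\tau^{-\g},\qquad \g>1,\qquad \kappa=\frac{\theta^2}{\g},\qquad \theta=\frac{\g-1}{2},
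\]
where the value of $\kappa$ is a choice of units. The layers are described by a measurable function $m$ with
\begin{equation}\label{med}
M^{-1}\le m(y)\le M
\end{equation}
for some $M\ge1$. For an ideal gas whose specific entropy $s(y)$ is frozen into the particles, $m$ is proportional to $e^{s/c_p}$. Since $v$ oscillates with $m$ even at equilibrium, we work with $\tau:=v/m$.

Given end states $(\tau_\pm,u_\pm)$ with $\tau_\pm>0$, put $(\tb,\ub)(y):=(\tau_\pm,u_\pm)$ for $\pm y>0$, and $p_\pm:=p(\tau_\pm)$. The initial data are assumed to satisfy
\begin{equation}\label{data}
\inf\tau_0>0,\qquad (\tau_0-\tb,\,u_0-\ub)\in L^2(\RR),\qquad (\partial_y\tau_0,\,\partial_yu_0)\in L^2(\RR).
\end{equation}

Suppose that $m$ oscillates on a short scale $\ell$ around its mean, which we normalize to one. As $\e,\ell\to0$, formal averaging gives the $p$-system $\tau_t=u_y$, $u_t+p(\tau)_y=0$. With $\rho=1/\tau$, its Eulerian form is
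\begin{equation}\label{Euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\kappa\rho^\g)_x=0 .
\end{equation}
The question addressed here is whether this averaging remains correct after shocks have formed.\\

At fixed viscosity, the homogenization of one-dimensional gas flows goes back to Bakhvalov-Eglit \cite{BE}, Serre \cite{Serre} and E \cite{E}; see \cite{BBGL,Zlotnik} for recent results. For scalar conservation laws, the comparison principle makes it possible to treat shocks in oscillating media, as in Dalibard \cite{Dal} and Dalibard-Kang \cite{DK}. For systems, what is known about shocks in such media comes mainly from asymptotics and computation. LeVeque-Yong \cite{LY} found that periodic layers create dispersion and solitary waves, and Ketcheson-Russo \cite{KR} observed the same effect in a gas with periodic entropy. Fouque-Garnier-Nachbin \cite{FGN} derived an effective viscosity for random layers. Ketcheson-LeVeque \cite{KL} and Ketcheson-Quezada de Luna \cite{KQ} proposed, and tested numerically, that the shocks which survive the dispersion move at the Rankine-Hugoniot speed of the averaged system. We are not aware of a theorem that justifies the averaged hyperbolic system in the presence of shocks.

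For a homogeneous gas, two approaches to the inviscid limit allow large data. Chen-Perepelitsa \cite{CP} used compensated compactness to obtain finite-energy solutions of \eqref{Euler}, building on Lions-Perthame-Tadmor \cite{LPT} and LeFloch-Westdickenberg \cite{LW}. Kang-Vasseur \cite{KV1,KV2} developed the method of $a$-contraction with shifts, a weighted form of the relative entropy method \cite{Daf,DiP}, and proved that weak shocks are stable uniformly in the viscosity. Recently, Mei-Yuan \cite{MY} removed the restriction on the strength for viscosities $v^{-\alpha}$, $0<\alpha\le\g$, by minimizing a weighted relative entropy over deformed shock profiles. For constant viscosity and perturbations of small energy, see Wu-Yuan \cite{WY}.

The layers obstruct both approaches. The entropies of the averaged system acquire a source term that is linear in the derivatives of the solution, and the energy estimate bounds it only by $\e^{-1/2}$. Moreover, \eqref{NS} is not translation invariant, so there is no family of travelling waves to compare with. A random medium also contains rare stretches, as wide as the shock layer, on which it does not average, and one must exclude that the shock stays in them.

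In this paper we overcome these difficulties when the layers are not thicker than the viscous scale. In the first result, the end states form a 2-shock of the averaged system with speed $\s$:
\begin{equation}\label{RH}
\tau_-<\tau_+,\qquad \s=\sqrt{\frac{p_--p_+}{\tau_+-\tau_-}},\qquad u_--u_+=\s(\tau_+-\tau_-).
\end{equation}
The case of a 1-shock follows by the reflection $(y,u)\mapsto(-y,-u)$.

\subsection{Main results}
For data \eqref{data}, the system \eqref{NS} has a global strong solution (Proposition \ref{prop:ex}). We define the effective velocity, the internal energy and its relative version by
\[
w:=u-\e(\log\tau)_y,\qquad Q(\tau):=\frac{\tau p(\tau)}{\g-1},
\]
\[
Q(\tau|V):=Q(\tau)-Q(V)+p(V)(\tau-V).
\]
The distance to the step located at $Z$ is measured by
\[
E(t,Z):=\int_\RR\Big[\frac12|w(t,y)-\ub(y-Z)|^2+Q\big(\tau(t,y)\,|\,\tb(y-Z)\big)\Big]dy .
\]
The medium enters through the average of $m-1$ on the viscous scale:
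\begin{equation}\label{mu}
\mu(y):=\frac1\e\int_0^\infty e^{-z/\e}\big(m(y-z)-1\big)\,dz,\qquad\text{so that}\quad \e\mu'+\mu=m-1 .
\end{equation}

\begin{theorem}\label{thm:shock}
Assume $\g>1$ and \eqref{RH}. There is a constant $C$, depending only on $\g$, $M$ and the end states, with the following property. For any $\e\in(0,1]$, $T\ge\e$, any medium \eqref{med} and any data \eqref{data}, there is a shift $Z:[0,T]\to\RR$ such that
\begin{equation}\label{main}
E(t,Z(t))\le C\Delta,\qquad |Z(t)-\s t|\le C\big(\Delta+\sqrt{T\Delta}\big),\qquad 0\le t\le T,
\end{equation}
where
\[
\Delta:=E(0,0)+\e+\int_{-CT}^{CT}\mu^2\,dy .
\]
\end{theorem}

For families of solutions we add the index $\e$, and we use the condition
\begin{equation}\label{unif}
\sup_\e\int_\RR\Big(|u_0^\e-\ub|^2+Q(\tau_0^\e|\tb)+\e^2|\partial_y\log\tau_0^\e|^2\Big)dy<\infty .
\end{equation}

\begin{cor}\label{cor}
Assume $\g>1$ and \eqref{RH}. Let $\mathfrak m$ be a measurable stationary ergodic process with values in $[M^{-1},M]$ and mean one, and let $m_\e(y)=\mathfrak m(y/\ell_\e)$ with $\ell_\e/\e\to0$. Then, almost surely, for every $T>0$ and every family of data \eqref{data},
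\[
\limsup_{\e\to0}\Delta^\e=\limsup_{\e\to0}E^\e(0,0).
\]
In particular, $E^\e(0,0)\to0$ implies $\sup_{t\le T}E^\e(t,\s t)\to0$. If \eqref{unif} holds as well, the whole family $(\tau^\e,u^\e)$ converges locally in measure to the shock $(\tb,\ub)(y-\s t)$.
\end{cor}

The second theorem concerns general data. The limit may contain vacuum, so we state it in the Eulerian variable $x=X(t,y)$, where $X_t=u$, $X_y=v$ and $X(0,0)=0$. We write $\rho^\e=1/\tau^\e$. The mass density is then $\rho^\e/m_\e$ and the pressure is $\kappa(\rho^\e)^\g$.

\begin{theorem}\label{thm:gen}
Assume $1<\g\le5/3$, and let the end states be arbitrary. Suppose that the media $m_\e$ satisfy \eqref{med} and
\begin{equation}\label{prim}
\Big|\int_0^y(m_\e-1)\,dz\Big|\le M\e\qquad\text{for all }y\in\RR .
\end{equation}
Suppose that the data satisfy \eqref{data} and \eqref{unif}, and converge in $L^1_{loc}$ to $(\tau_0,u_0)$. Then, along a subsequence,
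\[
\big(\rho^\e,\ \rho^\e u^\e,\ \rho^\e|u^\e|^2,\ (\rho^\e)^\g\big)\to\big(\rho,\ \rho u,\ \rho u^2,\ \rho^\g\big)\quad\text{in }L^1_{loc}([0,\infty)\times\RR),
\]
and $\rho^\e/m_\e\rightharpoonup\rho$. The limit is a global weak solution of \eqref{Euler}, whose initial value at $x=\int_0^y\tau_0$ is $(1/\tau_0,u_0)(y)$. It satisfies the energy inequality \eqref{EI} below. For equal end states, this says that its relative energy does not exceed the lower limit of the initial ones.
\end{theorem}

\begin{remark}
No mixing rate is needed in Corollary \ref{cor}, and $\ell_\e/\e$ may tend to zero arbitrarily slowly. Theorem \ref{thm:shock} also gives rates: $\mu^2\le C(\ell/\e)^2$ in a medium of period $\ell$, and $\mathbb E\mu^2\le C\ell/\e$ for independent layers of thickness $\ell$. Since $v$ jumps by $m(y)(\tau_+-\tau_-)$ across the shock, $\s^2$ is the harmonic mean of $-[p]/[v]$. This is the formula proposed in \cite{KL,KQ}.
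\end{remark}

\begin{remark}
After enlarging $M$, condition \eqref{prim} holds for every periodic medium of mean one with $\ell=O(\e)$. It also holds if the layers inside each period are rearranged in an arbitrary way, for instance at random. The dispersion created by the layers has a coefficient of order $\ell^2$, so $\ell=O(\e)$ corresponds to the balance of diffusion and dispersion in Schonbek \cite{Sch}. Every finite-energy datum is the limit of a family satisfying \eqref{data} and \eqref{unif}, by truncation and slow mollification.
\end{remark}

\begin{remark}
The regime $\e\ll\ell$, which contains the inviscid computations of \cite{KL,KQ,KR}, is not treated here. When $\ell/\e$ stays fixed, Theorem \ref{thm:gen} identifies the limiting equations, but we do not prove that the limit is unique. For shock data, Theorem \ref{thm:shock} then leaves an error of order $T(\ell/\e)^2$ in $\Delta$.
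\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:shock} rests on the variational form of $a$-contraction due to Mei-Yuan \cite{MY}. The weight and the deformation cost in \eqref{J} are theirs, written here for constant viscosity, and we prove all the properties that we use. The new ingredient is the last term of \eqref{J}. It assigns a budget to each poorly averaged part of the medium, which is released when the shock crosses that part. The proof of Theorem \ref{thm:gen} follows the scheme of \cite{CP}. Its new ingredients are a corrector estimate that is uniform from vacuum to infinite density (Lemma \ref{lem:cell}), and the use of the weight $s\log|s|$ in place of the weight $s|s|$ of \cite{LPT,CP}, to which that estimate does not apply.
\end{remark}

\section{Preliminaries}
This section fixes the notation and states the two compactness results that we take from the literature.

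\subsection{Effective velocity and relative energy}
Because $m$ does not depend on time, $u_y/v=(\log\tau)_t$. The classical effective velocity of Kanel' \cite{Kan} therefore requires no derivative of $m$, and \eqref{NS} becomes
\begin{equation}\label{eff}
m\tau_t=u_y=w_y+\e(\log\tau)_{yy},\qquad w_t+p_y=0,
\end{equation}
where $p=p(\tau)$. The function $Q(\cdot|V)$ is quadratic near $V$, grows linearly at infinity and behaves like $Q$ near zero. Hence, for $V$ between $\tau_-$ and $\tau_+$ and all $\tau>0$,
\begin{equation}\label{Q1}
\begin{gathered}
|\tau-V|+|\log(\tau/V)|\le C\big(Q(\tau|V)+Q(\tau|V)^{1/2}\big),\\
1+Q(\tau)\le C\big(\tau+Q(\tau|V)\big).
\end{gathered}
\end{equation}
If $V'$ is another such value, the identity $Q(\tau|V')=Q(\tau|V)+Q(V|V')+(p(V')-p(V))(\tau-V)$ gives
\begin{equation}\label{Q2}
Q(\tau|V')\le C\big(Q(\tau|V)+|V-V'|\big).
\end{equation}

\subsection{Viscous shock waves of the averaged gas}
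Whenever \eqref{RH} is assumed, we add a constant to $u$ so that $u_\pm=p_\pm/\s$. The function
\[
\Phi(V):=-\s(V-\tau_-)-\frac{p(V)-p_-}{\s}
\]
is strictly concave and vanishes at $\tau_\pm$. Thus
\begin{equation}\label{Phi}
\Phi(V)\ge C^{-1}\min\{V-\tau_-,\ \tau_+-V\}\qquad\text{on }[\tau_-,\tau_+].
\end{equation}
The viscous shock for $m\equiv1$ is $(\tau,w)=(V^S,p(V^S)/\s)(y-\s t)$, where $\e(\log V^S)'=\Phi(V^S)$ and $V^S(0)=(\tau_-+\tau_+)/2$. By \eqref{Phi}, $\|V^S-\tb\|_{L^1}\le C\e$.

\subsection{Weak entropies and compensated compactness}
We use the same letter for a function of $(t,y)$ and for the corresponding function of $(t,x)$. Note that $dy=(\rho/m)\,dx$, and that \eqref{NS} implies
\begin{equation}\label{NSE}
\rho_t+(\rho u)_x=0,\qquad \Big(\frac{\rho u}{m}\Big)_t+\Big(\frac{\rho u^2}{m}+p\Big)_x=\e u_{xx}.
\end{equation}
We fix smooth monotone functions $\ttil(x),\util(x)$ equal to $\tau_\pm,u_\pm$ for $\pm x\ge1$, and put $\ptil=p(\ttil)$.

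Let $1<\g\le5/3$ and $c:=\rho^\theta$, so that $p=\kappa\rho c^2$. Let $k(s)$ be the probability density proportional to $(1-s^2)_+^{(3-\g)/(2\g-2)}$. It is Lipschitz on $\RR$. For a smooth function $\psi$, set
\begin{equation}\label{HF}
H:=\int\psi(u+cs)k(s)\,ds,\qquad F:=\theta\rho c\int s\,\psi(u+cs)k(s)\,ds .
\end{equation}
Then $(\eta,f):=(\rho H,\ \rho uH+F)$ is the weak entropy pair of \eqref{Euler} generated by $\psi$, see \cite{LPT}. In the variables $(\tau,u)$, this means
\begin{equation}\label{pair}
F_u=-H_\tau,\qquad F_\tau=p'(\tau)H_u .
\end{equation}
The choice $\psi(s)=s$ gives $(H,F)=(u,p)$. If $\psi$ has compact support, both integrals in \eqref{HF} are $O(1/(1+c))$ and vanish for $|u|\ge c+C$. Therefore
\begin{equation}\label{HFb}
|\rho H|+|\rho uH|+|F|\le C\rho .
\end{equation}

\begin{lem}\label{lem:LW}\cite[Theorem 3.2]{LW}
Let $1<\g\le5/3$. Let $\langle\cdot\rangle$ denote the mean for a probability measure on $\{(\rho,u):\rho>0\}\cup\{\text{vacuum}\}$ with $\langle\rho^{\g+1}\rangle<\infty$. Suppose that
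\[
\langle\eta_1f_2-\eta_2f_1\rangle=\langle\eta_1\rangle\langle f_2\rangle-\langle\eta_2\rangle\langle f_1\rangle
\]
for the pairs generated by all $\psi_1,\psi_2\in C_c^\infty(\RR)$. Then the measure is concentrated either at one point with $\rho>0$ or at the vacuum.
\end{lem}
In \cite{LW} the hypothesis is written for the entropy kernels, which is equivalent by Fubini's theorem.

\begin{lem}\label{lem:CDM}\cite{CDM}
Let $\Omega\subset\RR^2$ be a rectangle, and let $a_n\rightharpoonup a$ and $b_n\rightharpoonup b$ in $L^2(\Omega;\RR^2)$. Suppose that $\operatorname{div}a_n\to\operatorname{div}a$ and $\operatorname{div}b_n\to\operatorname{div}b$ in the dual of $W_0^{1,\infty}(\Omega)$, and that $\det(a_n,b_n)$ is equi-integrable. Then $\det(a_n,b_n)\rightharpoonup\det(a,b)$ in $L^1(\Omega)$.
\end{lem}

\section{A priori estimates and proofs of the main results}
We state the two a priori estimates, Propositions \ref{prop:con} and \ref{prop:ent}, and derive the main results from them. In the arguments for Theorem \ref{thm:shock}, constants depend only on $\g$, $M$ and the end states.

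\subsection{Existence of solutions}
The following fact is standard for $m\equiv1$. Appendix \ref{app} explains why a rough $m$ is harmless.

\begin{prop}\label{prop:ex}
Under \eqref{med} and \eqref{data}, the system \eqref{NS} has a unique global solution such that, for every $T>0$,
\[
\tau-\tau_0,\ u-u_0\in C([0,T];H^1(\RR)),\qquad u_t,\ (u_y/v)_y\in L^2((0,T)\times\RR),
\]
and $\tau,1/\tau$ are bounded on $[0,T]\times\RR$.
\end{prop}
In particular, \eqref{eff} shows that $\tau-\tb$ and $w-\ub$ belong to $C^1([0,T];L^2)$.

\subsection{Construction of weight and shift}
Assume \eqref{RH}. Let $\mathcal A$ be the set of nondecreasing, absolutely continuous functions $V:\RR\to[\tau_-,\tau_+]$ with $V-\tb\in L^1$. For $V\in\mathcal A$, put
\[
P:=p(V),\qquad q:=(\log V)_y\ge0,\qquad\text{so that}\quad\int_\RR q\,dy=\log\frac{\tau_+}{\tau_-}.
\]
The weight is $1/P$, and the shift is any point $Z$ with $V(Z)=(\tau_-+\tau_+)/2$. Let
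\[
\mathcal L(a,b):=a\log(a/b)-a+b\ \ge0,
\]
with $\mathcal L(0,b)=b$, and $\mathcal L(a,0)=\infty$ for $a>0$. For constants $N,R>0$ and $\mu_R:=\mu\mathbf 1_{[-R,R]}$, define
\begin{equation}\label{J}
\begin{aligned}
J(t,V):={}&\int_\RR\frac1P\Big[\frac12\Big|w-\frac P\s\Big|^2+mQ(\tau|V)\Big]dy+\frac1\s\int_\RR\mathcal L\big(\e q,\Phi(V)\big)\,dy\\
&+N\int_\RR\mu_R^2\log\frac V{\tau_-}\,dy,
\end{aligned}
\end{equation}
and $J_*(t):=\inf_{V\in\mathcal A}J(t,V)$. All three terms are nonnegative.

\begin{lem}\label{lem:cmp}
For $V\in\mathcal A$ with shift $Z$,
\begin{gather}
\|V-\tb(\cdot-Z)\|_{L^1}+E(t,Z)\le C\big(J(t,V)+\e\big),\label{cmp1}\\
|Z|\le C\big(E(t,0)+E(t,Z)\big).\label{cmp2}
\end{gather}
Moreover,
\begin{equation}\label{cmp3}
J_*(t)\le C\big(E(t,0)+\e\big)+CN\int_{-R}^R\mu^2\,dy .
\end{equation}
\end{lem}
\begin{proof}
Minimizing in $a$ shows that $\mathcal L(a,b)+a\log2\ge b/2$. Hence $\int\Phi(V)\,dy\le C(J+\e)$. Since $V$ is monotone, \eqref{Phi} gives the first bound in \eqref{cmp1}. The second follows from \eqref{Q2} and $\ub=p(\tb)/\s$. To get \eqref{cmp2}, integrate $Q(\tau|\tau_-)+Q(\tau|\tau_+)\ge C^{-1}$ between $0$ and $Z$. For \eqref{cmp3}, take $V=V^S$, for which the second term of \eqref{J} vanishes, and use \eqref{Q2} again.
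\end{proof}

The position of the shift is determined by the conservation of volume.

\begin{lem}\label{lem:loc}
Let $T\ge\e$ and $t\le T$. Let $Z:[0,t]\to\RR$ be bounded, and suppose that $E(0,0)\le d$ and $E(s,Z(s))\le d$ for all $s\le t$. Then, for $s\le t$,
\[
|Z(s)|\le C_1(T+d),\qquad \Big|\int_0^{Z(s)}m\,dy-\s s\Big|\le C\big(d+\sqrt{Td}\big).
\]
\end{lem}
\begin{proof}
Put $\lambda:=T+\sup|Z|$. Take a cutoff $\zeta$ equal to one on $[-\lambda,\lambda]$, supported in $[-2\lambda,2\lambda]$, with $|\zeta'|\le C/\lambda$ and $|\zeta''|\le C/\lambda^2$. By \eqref{eff},
\[
\int_\RR\zeta m\big(\tau(s)-\tau_0\big)\,dy=\int_0^s\!\!\int_\RR\big(-\zeta'w+\e\zeta''\log\tau\big)\,dy\,ds' .
\]
Replace $\tau(s)$ by $\tb(\cdot-Z(s))$ and $\tau_0$ by $\tb$ on the left, and $(\tau,w)$ by $(\tb,\ub)$ on the right. All the shifted steps agree on the support of $\zeta'$. By \eqref{Q1} and $\e\le T\le\lambda$, the total error is at most $C(d+\sqrt{\lambda d})$. The two sides become $(\tau_--\tau_+)\int_0^{Z(s)}m\,dy$ and $s(u_+-u_-)$. Thus \eqref{RH} gives
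\[
\Big|\int_0^{Z(s)}m\,dy-\s s\Big|\le C\big(d+\sqrt{\lambda d}\big).
\]
As $m\ge1/M$, we obtain $\lambda\le C(T+d+\sqrt{\lambda d})$, and so $\lambda\le C_1(T+d)$. Both claims follow.
\end{proof}

\subsection{A priori estimates}
The next two propositions are proved in Sections \ref{sec:con} and \ref{sec:ent}, respectively.

\begin{prop}\label{prop:con}
Under the hypotheses of Theorem \ref{thm:shock}, there are $N$ and $C$, depending only on $\g$, $M$ and the end states, such that the following holds for every $R>0$. The infimum $J_*(t)$ is attained for each $t$, and $J_*$ is locally Lipschitz. For almost every $t$ and every minimizer $V$ at time $t$,
\[
J_*'(t)\le C\int_{|y|>R}q\,dy .
\]
\end{prop}

\begin{prop}\label{prop:ent}
Under the hypotheses of Theorem \ref{thm:gen}, let $\Omega=(0,T)\times(-L,L)$. The following statements hold with constants independent of $\e$.
\begin{enumerate}
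\item[(i)] We have
\[
\iint_\Omega\Big(\rho^{\g+1}+(\rho u^2+p)\log(2+|u|+c)+\e u_x^2\Big)dx\,dt\le C .
\]
\item[(ii)] If $\psi\in C_c^\infty(\RR)$, then for all $\vp\in W_0^{1,\infty}(\Omega)$,
\[
\Big|\iint_\Omega\Big(\frac{\rho H}{m}(\vp_t+u\vp_x)+F\vp_x\Big)dx\,dt\Big|\le C\|\vp\|_\infty+C\e^{\theta/\g}\|\nabla\vp\|_\infty .
\]
\item[(iii)] If $g\in C_c^\infty((0,\infty)\times\RR)$, then $(1/m-1)g(\rho,u)\to0$ in $\mathcal D'(\Omega)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thm:shock}}
Take $R=4C_1T$. For each $t$, choose a minimizer $V$ and let $Z(t)$ be its shift. By Lemma \ref{lem:cmp}, $Z$ is bounded on $[0,T]$. Put
\[
Y(t):=E(0,0)+\e+\max_{s\le t}J_*(s).
\]
By \eqref{cmp1}, Lemma \ref{lem:loc} applies on $[0,t]$ with $d=CY(t)$. If $d\le T$, then $|Z(t)|\le R/2$, and the monotonicity of $V$ gives
\[
\int_{|y|>R}q\,dy=\log\frac{\tau_+}{V(R)}+\log\frac{V(-R)}{\tau_-}\le\frac CR\|V-\tb(\cdot-Z(t))\|_{L^1}\le\frac{CY(t)}T .
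\]
If $d>T$, the same bound holds because $\int q\,dy\le C$. Proposition \ref{prop:con} therefore yields $Y(t)\le Y(0)+(C/T)\int_0^tY\,ds$. By Gronwall's lemma and \eqref{cmp3}, $Y(T)\le C\Delta$. This is the first estimate in \eqref{main}.

Now apply Lemma \ref{lem:loc} on $[0,T]$ with $d=C\Delta$. If $d>T$, then $|Z(t)|+\s t\le C\Delta$. If $d\le T$, then $|Z(t)|\le R$, and \eqref{mu} with $|\mu|\le M$ gives
\[
\Big|\int_0^{Z(t)}(m-1)\,dy\Big|\le2M\e+\sqrt{R\Delta}.
\]
In both cases the second estimate in \eqref{main} follows.\qed

\subsection{Proof of Corollary \ref{cor}}
We have $\mu_\e(y)=A_{\e/\ell_\e}(y/\ell_\e)$, where
\[
A_\lambda(z):=\frac1\lambda\int_0^\infty e^{-s/\lambda}\big(\mathfrak m(z-s)-1\big)\,ds .
\]
By the ergodic theorem, $A_\lambda(0)\to0$ almost surely as $\lambda\to\infty$. Hence the bounded stationary processes $B_n:=\sup_{\lambda\ge n}A_\lambda^2$ satisfy $\mathbb EB_n\to0$. A second use of the ergodic theorem gives, almost surely, for all $n$ and $L$,
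\[
\limsup_{\e\to0}\int_{-L}^L\mu_\e^2\,dy\le\lim_{\ell\to0}\ell\int_{-L/\ell}^{L/\ell}B_n\,dz=2L\,\mathbb EB_n .
\]
This proves the first assertion. The second follows from \eqref{main}, since $E(t,\s t)\le C(E(t,Z)+|Z-\s t|)$ by \eqref{Q2}. Finally, under \eqref{unif}, the bound \eqref{en} below gives $\int_0^T\!\int p\,|u-w|^2dy\,dt\le C\e$. As $p$ converges in measure to a function bounded away from zero, $u-w\to0$ in measure.\qed

\subsection{Proof of Theorem \ref{thm:gen}}
Let $\mathcal G$ be the set of continuous functions $g$ on $(0,\infty)\times\RR$ with $|g|\le C(\rho+\rho^2+\rho u^2)$, extended by zero to the vacuum. Let $K_\delta:=\{\delta\le\rho\le1/\delta,\ |u|\le\delta^{-1/4}\}$. Since $\g+1>2$, Proposition \ref{prop:ent}(i) implies
\begin{equation}\label{tail}
\lim_{\delta\to0}\ \sup_\e\iint_\Omega\big(\rho^\e+(\rho^\e)^2+\rho^\e|u^\e|^2\big)\mathbf 1_{(\rho^\e,u^\e)\notin K_\delta}\,dx\,dt=0 .
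\end{equation}
Pass to a subsequence that generates a Young measure on $(0,\infty)\times\RR$, and assign its missing mass to the vacuum. Then $\langle\rho^{\g+1}\rangle<\infty$ almost everywhere. By \eqref{tail} and Proposition \ref{prop:ent}(iii), for every $g\in\mathcal G$,
\begin{equation}\label{weak}
g(\rho^\e,u^\e)\rightharpoonup\langle g\rangle,\qquad \frac1{m_\e}g(\rho^\e,u^\e)\rightharpoonup\langle g\rangle\qquad\text{in }L^1(\Omega).
\end{equation}

For $\psi\in C_c^\infty$, consider the field $a^\e:=(\rho H/m,\ \rho uH/m+F)$. It is bounded in $L^{\g+1}(\Omega)$ by \eqref{HFb}, and converges weakly to $a:=(\langle\eta\rangle,\langle f\rangle)$. Every bounded sequence $\vp_\e$ in $W_0^{1,\infty}(\Omega)$ has a subsequence that converges uniformly and weakly-$*$ to some $\vp$. Proposition \ref{prop:ent}(ii), applied to $\vp_\e-\vp$, then gives $\iint(a^\e-a)\cdot\nabla\vp_\e\to0$. Thus $\operatorname{div}a^\e\to\operatorname{div}a$ in the dual of $W_0^{1,\infty}(\Omega)$.

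For two such fields, $\det(a_1^\e,a_2^\e)=(\eta_1f_2-\eta_2f_1)/m_\e$ is bounded in $L^{(\g+1)/2}$. Lemma \ref{lem:CDM} and \eqref{weak} give the relation in Lemma \ref{lem:LW} almost everywhere, first for a countable dense set of $\psi_1,\psi_2$ and then for all. Hence the Young measure is concentrated at one state $(\rho,u)$, possibly the vacuum. For compactly supported $g$, the weak convergence of $g$ and $g^2$ implies strong convergence. By \eqref{tail}, $g(\rho^\e,u^\e)\to g(\rho,u)$ in $L^1(\Omega)$ for every $g\in\mathcal G$.

We can now pass to the limit in \eqref{NSE}, using \eqref{weak} and $\|\e u_x\|_{L^2(\Omega)}\le C\sqrt\e$. As for the data, $\tau_0>0$ almost everywhere by \eqref{unif} and Fatou's lemma. Since $m_\e\to1$ weakly-$*$, the maps $X^\e(0,y)=\int_0^ym_\e\tau_0^\e$ converge locally uniformly to $X_0(y)=\int_0^y\tau_0$. Hence, for $\vp\in C_c(\RR)$,
\[
\int\Big(\rho_0^\e,\frac{\rho_0^\e u_0^\e}{m_\e}\Big)\vp\,dx=\int(m_\e,u_0^\e)\,\vp(X^\e(0,y))\,dy\to\int(1,u_0)\,\vp(X_0)\,dy,
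\]
which identifies the initial value.

Finally, integrate the identity \eqref{idu} below in time, drop the dissipation, and restrict the energy at time $t$ to $|x|\le L$. Letting $\e\to0$ with \eqref{weak}, and then $L\to\infty$, we obtain for almost every $t$
\begin{equation}\label{EI}
\begin{aligned}
&\int_\RR\rho\Big(\frac12|u-\util|^2+Q(1/\rho\,|\,\ttil)\Big)(t)\,dx\\
&\quad+\int_0^t\!\!\int_\RR\Big[\big(\rho u(u-\util)+p-\ptil\big)\util_x+(\rho\ttil u-\util)\ptil_x\Big]dx\,ds\le\liminf_{\e\to0}\mathcal E_u^\e(0).
\end{aligned}
\end{equation}
Here $\mathcal E_u$ is the relative energy defined in \eqref{Ez}, and $\rho Q(1/\rho\,|\,\ttil)$ is extended to the vacuum by its limit $\ptil$. For equal end states the double integral vanishes.\qed

\section{Weighted relative entropy estimates}\label{sec:con}
This section is devoted to Proposition \ref{prop:con}. For $V\in\mathcal A$, we write
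\[
W:=w-\frac P\s,\qquad r:=\frac pP .
\]
The first integrand in \eqref{J} can be expanded as
\begin{equation}\label{G}
G=\frac1P\Big(\frac{w^2}2+mQ(\tau)\Big)+\Big(m\tau-\frac w\s\Big)+\Big(\frac P{2\s^2}-\frac{\g}{\g-1}mV\Big).
\end{equation}
Since $Q(\tau)=r^{1-1/\g}PV/(\g-1)$, its derivative with respect to $\log V$ is
\begin{equation}\label{Gp}
G'=\frac{\g W^2}{2P}+\frac{\g W}\s+\frac\g{\g-1}\,mV\big(r^{1-1/\g}-1\big).
\end{equation}

\subsection{Minimizing profiles}
\begin{lem}\label{lem:min}
For each $t$, the infimum $J_*(t)$ is attained. Every minimizer satisfies $q\in W^{1,1}(\RR)$ and
\begin{equation}\label{EL}
\e q\le C,\qquad \big(\e q-\Phi(V)\big)_y=\s q\,\big(G'+N\mu_R^2\big),
\end{equation}
where $C$ is independent of $N$ and $R$.
\end{lem}
\begin{proof}
Along a minimizing sequence, $\|V_n-\tb\|_{L^1}$ is bounded by \eqref{cmp1} and \eqref{cmp2}. The functions $q_n$ are equi-integrable, because $\mathcal L(a,b)\ge(a\log(a/\max\Phi)-a)_+$ for $0\le b\le\max\Phi$. Along a subsequence, $V_n\to V\in\mathcal A$ locally uniformly and $q_n\rightharpoonup q$ in $L^1_{loc}$. The second term of \eqref{J} is lower semicontinuous, since $\mathcal L$ is nonnegative, convex and lower semicontinuous. Fatou's lemma applies to the other two. Thus $V$ is a minimizer.

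For $b\in C_c^\infty(\RR)$ and small $|\lambda|$, let $V_\lambda(y):=V(y+\lambda b(y))\in\mathcal A$. After the change of variable $z=y+\lambda b(y)$, the second term of \eqref{J} changes by
\[
\frac1\s\int\Big[\e q\log(1+\lambda b')-\Phi(V)\frac{\lambda b'}{1+\lambda b'}\Big]dz=\frac\lambda\s\int\big(\e q-\Phi(V)\big)b'\,dy+O(\lambda^2).
\]
First take $b\le0$ and $\lambda>0$, so that $V_\lambda\le V$. The first term of \eqref{G} and the last term of \eqref{J} do not increase. The rest of \eqref{G} is Lipschitz in $\log V$ with constant $C$. Minimality therefore gives $(\e q-\Phi(V))_y\ge-Cq$ in distributions. Since $\e q-\Phi(V)\in L^1$, it follows that $\e q-\Phi(V)\le C\int_y^\infty q\le C$.

In particular $V$ is Lipschitz. Since $w^2\in L^1_{loc}$, we may now differentiate at $\lambda=0$ for arbitrary $b$, by dominated convergence. This gives the equation in \eqref{EL}. Its right-hand side is integrable, because $q\in L^1\cap L^\infty$ and $W\in L^2$.
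\end{proof}

\subsection{Relative entropy identity}
Define
\[
\Gamma(r):=\frac\g{\g-1}\,r\big(r^{1-1/\g}-1\big).
\]

\begin{lem}\label{lem:id}
If $V$ is a minimizer at time $t$, then the derivative of $J$ with $V$ held fixed is
\begin{equation}\label{id}
\partial_tJ(t,V)=-\int_\RR\Big[\frac{\s\g}{2P}\,qrW^2+\frac{\e r_y^2}{\g r}+\s Nqr\mu_R^2+\s qV\big(m\Gamma(r)-r+1\big)\Big]dy .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eff},
\[
\partial_tJ=-\int_\RR\Big[\frac WPp_y+(r-1)u_y\Big]dy .
\]
We have $P_y=-\g Pq$ and $p_y=Pr_y-\g Pqr$. Since $\log\tau=\log V-\g^{-1}\log r$, we also have
\[
u-\frac P\s=W+\e q-\frac{\e r_y}{\g r}.
\]
Both $u-P/\s$ and $r-1$ belong to $H^1$. After an integration by parts, the terms $Wr_y$ cancel, and
\begin{equation}\label{id1}
\partial_tJ=\int_\RR\Big[\g qrW+\frac\g\s qP(r-1)+\e qr_y-\frac{\e r_y^2}{\g r}\Big]dy .
\end{equation}
Next, multiply the equation in \eqref{EL} by $r$ and integrate. Using $\Phi(V)_y=q(\g P/\s-\s V)$, we find
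\[
\int_\RR\e qr_y\,dy=\int_\RR\Big[q(r-1)\Big(\s V-\frac{\g P}\s\Big)-\s qr\big(G'+N\mu_R^2\big)\Big]dy .
\]
Substituting this and \eqref{Gp} into \eqref{id1} gives \eqref{id}.
\end{proof}

\subsection{Estimates on the oscillating term}
Only the last term in \eqref{id} has no sign. Put $K(r):=\Gamma(r)-r+1$. Since $K(1)=K'(1)=0$ and $K''=(2-1/\g)r^{-1/\g}$,
\begin{equation}\label{K}
K(r)\ge\frac{(r-1)^2}{2(1+r)^{1/\g}} .
\end{equation}
Let $g(r):=\Gamma(r)$ for $r\le1$, and $g(r):=r-1$ for $r\ge1$. The expression $m\Gamma-r+1$ equals $K+(m-1)g$ for $r\le1$, and $mK+(m-1)g$ for $r\ge1$. Therefore \eqref{id} implies
\begin{equation}\label{split}
\partial_tJ\le-\int_\RR\Big[c_0\,q\big(rW^2+K+Nr\mu_R^2\big)+\frac{\e r_y^2}{\g r}\Big]dy+\mathcal B,
\end{equation}
where $c_0>0$ depends only on $\g$, $M$ and the end states, and
\[
\mathcal B:=-\s\int_\RR(m-1)\,qVg(r)\,dy .
\]
The purpose of this splitting is that $g$ is Lipschitz and vanishes both at $r=1$ and at $r=0$. With \eqref{K}, this gives
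\begin{equation}\label{g}
|g|\le Cr,\qquad g^2\le CrK,\qquad r^{1-1/\g}|g|\le C(|g|+K).
\end{equation}

\begin{lem}\label{lem:B}
For $h\in(0,1)$, there is $C_h$ such that every minimizer satisfies
\[
|\mathcal B|\le\int_\RR\Big[Ch\,q\big(rW^2+K+Nr\mu_R^2\big)+\frac{\e r_y^2}{\g r}+C_h\,qr\mu^2\Big]dy .
\]
Neither $C$ nor $C_h$ depends on $N$ or $R$, and $C$ does not depend on $h$.
\end{lem}
\begin{proof}
Let $\chi:=\max\{-h,\min\{\mu,h\}\}$ and $\beta:=m-1-\e\chi'$. By \eqref{mu}, almost everywhere, $\beta=\mu$ where $|\mu|<h$, and $\beta=m-1$ elsewhere. Thus
\[
|\chi|\le\min\{h,|\mu|\},\qquad|\beta|\le\frac Mh|\mu| .
\]
Since $qVg(r)\in W^{1,1}$,
\[
\mathcal B=-\s\int_\RR\beta qVg\,dy+\s\int_\RR\chi V\big(\e q_yg+\e q^2g+\e qg'r_y\big)\,dy .
\]
By \eqref{EL} and \eqref{Gp},
\[
\e|q_y|+\e q^2\le Cq\big(1+W^2+r^{1-1/\g}+N\mu_R^2\big).
\]
Together with the first and third inequalities in \eqref{g}, this yields
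\[
|\mathcal B|\le\int_\RR\Big[Ch\,q\big(rW^2+K+Nr\mu_R^2\big)+\frac Ch\,q|\mu||g|+C\e q|\mu||r_y|\Big]dy .
\]
It remains to use Young's inequality with $g^2\le CrK$ and $\e q\le C$:
\[
\frac Ch|\mu||g|\le hK+C_hr\mu^2,\qquad C\e q|\mu||r_y|\le\frac{\e r_y^2}{\g r}+Cqr\mu^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:con}}
Fix $h$ with $Ch\le c_0/2$, and then set $N:=2C_h/c_0$. By \eqref{split} and Lemma \ref{lem:B}, every minimizer satisfies
\[
\partial_tJ(t,V)\le\int_{|y|>R}q\Big(C_hM^2r-\frac{c_0}2K(r)\Big)dy\le C\int_{|y|>R}q\,dy,
\]
because $K(r)/r\to\infty$ as $r\to\infty$.

By Lemma \ref{lem:cmp}, $\|V-\tb\|_{L^2}$ is bounded over all minimizers at all times in a compact interval. Since $\tau-\tb$ and $w-\ub$ are $C^1$ in time with values in $L^2$, the corresponding functions $J(\cdot,V)$ are $C^1$ and uniformly Lipschitz on that interval. Hence $J_*$ is Lipschitz there. If $J_*$ is differentiable at $t>0$ and $V$ is a minimizer at time $t$, then $J(\cdot,V)-J_*$ has a minimum at $t$. So $J_*'(t)=\partial_tJ(t,V)$, which completes the proof.\qed

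\section{Estimates on the entropy production}\label{sec:ent}
We turn to Proposition \ref{prop:ent}. Constants may now depend also on $T$, $L$, $\psi$ and the bound in \eqref{unif}, but not on $\e$. Time derivatives of the solution are taken at fixed $y$.

\subsection{Energy estimates}
The functions $\ttil,\util,\ptil$ are evaluated at $x=X(t,y)$. For $z\in\{u,w\}$, set
\begin{equation}\label{Ez}
\mathcal E_z(t):=\int_\RR\Big(\frac12|z-\util|^2+mQ(\tau|\ttil)\Big)dy .
\end{equation}

\begin{lem}\label{lem:en}
Assume only $\g>1$, \eqref{med}, \eqref{data} and \eqref{unif}. Then
\begin{gather}
\sup_{t\le T}(\mathcal E_u+\mathcal E_w)+\e\int_0^T\!\!\int_\RR\Big(\rho u_y^2+\frac{p_y^2}p\Big)dy\,dt\le C,\label{en}\\
\sup_{t\le T}\int_{|X|\le L}\big(1+\tau+\tau p+u^2+w^2\big)\,dy\le C,\label{enloc}\\
\e\int_0^T\|u\|_\infty^2\,dt+\iint_\Omega\rho^{\g+1}\,dx\,dt\le C.\label{high}
\end{gather}
\end{lem}
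\begin{proof}
Use \eqref{NS} and \eqref{eff}, together with $X_t=u$ and $X_y=m\tau$. With
\[
\mathcal S:=\int_\RR\big[(\util-\rho\ttil u)\ptil_x-(p-\ptil)\util_x\big]dx,
\]
integration by parts gives
\begin{align}
\mathcal E_u'+\e\int_\RR u_x^2\,dx&=\mathcal S-\int_\RR u(u-\util)\util_x\,dy+\e\int_\RR u_x\util_x\,dx,\label{idu}\\
\mathcal E_w'+\frac\e\g\int_\RR\frac{p_y^2}p\,dy&=\mathcal S-\int_\RR u(w-\util)\util_x\,dy .\label{idw}
\end{align}
Since $\int_{|X|\le L}\tau\,dy\le2ML$, \eqref{Q1} bounds the integral in \eqref{enloc} by $C(1+\mathcal E_u+\mathcal E_w)$. Hence the right-hand sides of \eqref{idu} and \eqref{idw} add up to at most $C(1+\mathcal E_u+\mathcal E_w)+\frac\e2\int u_x^2\,dx$. At $t=0$, the references $(\ttil,\util)$ and $(\tb,\ub)$ differ only on $\{|X|\le1\}$, so the initial energies are bounded by \eqref{unif}, \eqref{Q1} and \eqref{Q2}. Gronwall's lemma proves \eqref{en} and \eqref{enloc}.

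On every unit interval in $y$, \eqref{en} gives $\int(\tau+u^2)\,dy\le C$. Therefore $\|u\|_\infty^2\le C+C\int\rho u_y^2\,dy$, which is the first bound in \eqref{high}. It also follows that $\frac d{dt}\int_0^1X\,dy$ and $X(t,1)-X(t,0)$ are bounded, and so $|X(t,0)|\le C$. By \eqref{enloc}, each set $\{|X|\le L\}$ is then contained in an interval $\{|y|\le\lambda\}$ independent of $t\le T$ and $\e$.

Let $\zeta(y):=\max\{-\lambda,\min\{y,\lambda\}\}$. By the last observation, applied with $\lambda$ in place of $L$, the function $\zeta(y)-\zeta(X)$ has uniformly bounded support. Testing $w_t+p_y=0$ with it, we get
\[
\int_0^T\!\!\int_{-\lambda}^\lambda p\,dy\,dt=\Big[\int_\RR w\big(\zeta(y)-\zeta(X)\big)dy\Big]_0^T+\int_0^T\!\!\int_{|X|\le\lambda}(pv+uw)\,dy\,dt\le C .
\]
Since $\kappa\rho^{\g+1}dx=mp\,dy$, this finishes the proof.
\end{proof}

\subsection{Estimates on one cell}
From now on the hypotheses of Theorem \ref{thm:gen} are in force. By \eqref{pair}, with $H$ regarded as a function of $(c,u)$,
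\begin{equation}\label{bal}
H_t+F_y=(1-m)H_c\,c_t+\e H_u\Big(\frac{u_y}v\Big)_y .
\end{equation}
We will show that, on cells of length $2\e$, the first term on the right is a time derivative up to an error controlled by the dissipation.

Call a smooth $\psi$ \emph{admissible} if $\psi''$ is bounded and $\psi'$ has bounded mean oscillation. For such $\psi$,
\begin{equation}\label{Hb}
|H_c|+|H_{uu}|\le C,\qquad |H_{cc}|+|H_{cu}|\le\frac C{1+c}.
\end{equation}
Indeed, let $k_1$ be Lipschitz on $\RR$ and supported in $[-1,1]$. The integral $\int\psi''(u+cs)k_1\,ds$ is bounded. It also equals $-c^{-1}\int\psi'(u+cs)k_1'\,ds$, which is $O(1/c)$ because $\int k_1'=0$. The choices $k_1=k,\ sk,\ s^2k$ give $H_{uu},H_{cu},H_{cc}$, and $k_1(s)=\int_s^1s'k(s')\,ds'$ gives $H_c/c$.

For $j\in\mathbb Z$, let $I_j:=[(j-1)\e,(j+1)\e]$ and $\zeta_j(y):=(1-|y/\e-j|)_+$. Define
\[
\nu_j:=\Big(\zeta_j\int_0^y(1-m)\,dz\Big)_y .
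\]
Then $\sum_j\nu_j=1-m$, and $\nu_j$ is supported in $I_j$ with $\int\nu_j\,dy=0$. By \eqref{prim}, $|\nu_j|\le C$. We set
\[
c_j:=\frac1{2\e}\int_{I_j}c\,dy,\qquad u_j:=\frac1\e\int\zeta_ju\,dy,\qquad b_j:=H_c(c_j,u_j),
\]
\[
A_j:=b_j\int\nu_jc\,dy,\qquad D_j:=\e\int_{I_j}\Big(\rho u_y^2+\frac{p_y^2}p\Big)dy .
\]
By \eqref{en}, $\sum_j\int_0^TD_j\,dt\le C$. Let $\rho^*,c^*,p^*$ denote maxima over $I_j$, and let $\omega_j:=1-\min_{I_j}c/c^*$.

\begin{lem}\label{lem:cell}
For admissible $\psi$ and almost every $t$,
\begin{gather}
\omega_j\sqrt{p^*}\le CD_j^{1/2},\qquad\int_{I_j}|c_t|\,dy\le C(p^*D_j)^{1/2},\label{c1}\\
|A_j|\le C\e\,\omega_jc_j\le C\e D_j^{\theta/\g},\label{c2}\\
\Big|\int\nu_jH_c\,c_t\,dy-A_j'\Big|\le CD_j .\label{c3}
\end{gather}
\end{lem}
\begin{proof}
The Cauchy-Schwarz inequality on $I_j$ gives
\begin{equation}\label{CS}
\osc\sqrt p\le CD_j^{1/2},\qquad\int_{I_j}\rho|u_y|\,dy\le C(\rho^*D_j)^{1/2}.
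\end{equation}
Since $\sqrt p$ is a multiple of $c^{\g/(\g-1)}$, we have $\osc\sqrt p\ge\omega_j\sqrt{p^*}$. With $c_t=-\theta\rho cu_y/m$, this proves \eqref{c1}.

If $\omega_j\le1/2$, then $|c-c_j|\le2\omega_jc_j$ on $I_j$. Otherwise, the mean of $|c-c_j|$ is at most $2c_j\le4\omega_jc_j$. In both cases
\begin{equation}\label{nuc}
\Big|\int\nu_jc\,dy\Big|\le C\e\,\omega_jc_j .
\end{equation}
As $2\theta/\g<1$, we have $\omega_jc^*\le C(\omega_j\sqrt{p^*})^{2\theta/\g}$, and \eqref{c2} follows.

The quantity inside the absolute value in \eqref{c3} equals $T_1-T_2$, where
\[
T_1:=\int\nu_j(H_c-b_j)c_t\,dy,\qquad T_2:=b_j'\int\nu_jc\,dy .
\]

\noindent$\bullet$ (Estimate of $T_1$) By \eqref{c1}, it suffices to show that $\sqrt{p^*}\sup_{I_j}|H_c-b_j|\le CD_j^{1/2}$. If $\omega_j>1/2$, this follows from \eqref{c1} and $|H_c|\le C$. If $\omega_j\le1/2$, then $\rho$ is comparable to $\rho^*$ on $I_j$, and so $\osc u\le C(D_j/\rho^*)^{1/2}$. By \eqref{Hb},
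\[
\sqrt{p^*}\,|H_c-b_j|\le C\sqrt{p^*}\Big(\omega_j+\frac{\osc u}{c^*}\Big)\le CD_j^{1/2}.
\]

\noindent$\bullet$ (Estimate of $T_2$) The momentum equation gives $\e u_j'=\int\zeta_j'(p-\e u_y/v)\,dy$. Hence, by \eqref{CS} and \eqref{c1},
\[
\e|u_j'|+\e|c_j'|\le C\Big(\osc p+\int_{I_j}\big(\rho|u_y|+|c_t|\big)dy\Big)\le C(1+c^*)(\rho^*D_j)^{1/2}.
\]
Now use \eqref{Hb}, \eqref{nuc} and $c_j/(1+c_j)\le c^*/(1+c^*)$:
\[
|T_2|\le C\,\frac{\omega_jc_j}{1+c_j}(1+c^*)(\rho^*D_j)^{1/2}\le C\omega_j(p^*D_j)^{1/2}\le CD_j .\qedhere
\]
\end{proof}

\subsection{Summation over the cells}
Let $\vp(t,x)$ be bounded and Lipschitz on $[0,T]\times\RR$, with $\nabla\vp=0$ for $|x|>L$. Put $\hp(t,y):=\vp(t,X(t,y))$, and let $\hp_j$ be its mean over $I_j$. Fix
\[
n_0:=4\big(1+\|\util\|_\infty+\|\ttil^{-\theta}\|_\infty\big).
\]
We assume that either $\vp=0$ for $|x|>L$, or $\psi=0$ on $[-n_0,n_0]$. In both cases only a bounded range of $y$ contributes below, for each fixed $\e$.

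\begin{lem}\label{lem:sum}
For admissible $\psi$,
\begin{equation}\label{sum}
\begin{aligned}
&\Big|\iint_\Omega\Big(\frac{\rho H}m(\vp_t+u\vp_x)+F\vp_x\Big)dx\,dt-\Big[\int_\RR H\hp\,dy-\sum_jA_j\hp_j\Big]_0^T\Big|\\
&\qquad\le C\|\vp\|_\infty+C\Big(\e^{\theta/\g}+\e\iint_\Omega|H_uu_x|\,dx\,dt\Big)\|\nabla\vp\|_\infty .
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Multiply \eqref{bal} by $\hp$ and integrate. The viscous term gives
\[
-\e\iint(H_{uu}u_y+H_{cu}c_y)\frac{u_y}v\,\hp\,dy\,dt-\e\iint_\Omega H_uu_x\vp_x\,dx\,dt .
\]
Since $\rho c_y^2$ is a multiple of $p_y^2/p$, the first part is bounded by $C\|\vp\|_\infty$, thanks to \eqref{Hb} and \eqref{en}. In the other term on the right of \eqref{bal}, write $1-m=\sum_j\nu_j$, replace $\hp$ by $\hp_j$, use \eqref{c3}, and integrate by parts in time. Besides $[\sum_jA_j\hp_j]_0^T$ and an error $C\|\vp\|_\infty$, this leaves two errors:
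\[
S_1:=C\sum_j\int_0^T(p^*D_j)^{1/2}\osc_{I_j}\hp\,dt,\qquad S_2:=\sum_j\int_0^T|A_j\hp_j'|\,dt .
\]

\noindent$\bullet$ (Estimate of $S_1$) By \eqref{c1}, the cells with $\omega_j>1/2$ contribute at most $C\|\vp\|_\infty$. For the other cells, let $l_j$ be the length of $X(t,I_j)\cap[-L,L]$. Then $\osc\hp\le l_j\|\nabla\vp\|_\infty$ and $l_j\le C\e/\rho^*$, so that
\[
(p^*D_j)^{1/2}\,l_j\le C(\e D_j)^{1/2}\big(l_j(c^*)^2\big)^{1/2}.
\]
The sum of $l_j(c^*)^2$ over these cells is at most $C\int_{-L}^Lc^2\,dx\le C$, by \eqref{enloc}. Their contribution is therefore at most $C\sqrt\e\,\|\nabla\vp\|_\infty$.

\noindent$\bullet$ (Estimate of $S_2$) We have
\[
\e|\hp_j'|\le C\|\nabla\vp\|_\infty\int_{I_j\cap\{|X|\le L\}}(1+|u|)\,dy .
\]
By \eqref{enloc}, the set $\{|X|\le L\}$ has bounded measure, and $u$ is bounded in $L^2$ on it. Since $\theta/\g<1/2$, H\"older's inequality and \eqref{c2} yield
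\[
S_2\le C\|\nabla\vp\|_\infty\int_0^T\Big(\e\sum_jD_j\Big)^{\theta/\g}dt\le C\e^{\theta/\g}\|\nabla\vp\|_\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:ent}}
(i) In view of Lemma \ref{lem:en}, only the logarithmic term remains. Choose a smooth $\psi$ that vanishes on $[-n_0,n_0]$ and equals $s\log|s|$ for $|s|\ge2n_0$. It is admissible, because $\psi'-\log(1+|s|)$ is bounded. We apply \eqref{sum} with $\vp(x)=\max\{-L,\min\{x,L\}\}$.

Let $\mathsf e:=|u-\util|^2+Q(\tau|\ttil)$. The function $H$ vanishes for $|u|+c\le n_0$, and elsewhere $|H|\le C(u^2+c^2)\le C\mathsf e$. Similarly, $A_j=0$ unless $|u_j|+c_j>n_0$. In that case \eqref{c2} and Jensen's inequality give
\[
|A_j|\le C\e\Big[\Big(|u_j|-\frac{n_0}4\Big)_++\Big(c_j-\frac{n_0}4\Big)_+\Big]\le C\int_{I_j}\mathsf e\,dy .
\]
Thus the terms at $t=0$ and $t=T$ in \eqref{sum} are bounded, by \eqref{en}. Since $|H_u|\le C(1+|u|+c)$, Lemma \ref{lem:en} also bounds $\e\iint_\Omega|H_uu_x|$. We conclude that
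\[
\iint_\Omega\Big(\frac{\rho uH}m+F\Big)dx\,dt\le C .
\]
Put $\Lambda:=2+|u|+c$. For $|z|\le\Lambda$ we have $|\psi(z)-z\log\Lambda|\le C\Lambda$. Inserting this in \eqref{HF} gives
\[
\frac{\rho uH}m+F\ge\Big(\frac{\rho u^2}m+p\Big)\log\Lambda-C\rho\Lambda^2 .
\]
The last term is bounded in $L^1(\Omega)$ by \eqref{enloc}, and (i) follows.

(ii) Extend $\vp$ by zero and use \eqref{sum}. The terms at $t=0$ and $t=T$ vanish. Since $H_u$ is bounded, $\e\iint_\Omega|H_uu_x|\le C\sqrt\e$.

(iii) For $\vp\in C_c^\infty(\Omega)$,
\[
\iint\Big(\frac1m-1\Big)g\vp\,dx\,dt=\iint(1-m)\tau g\hp\,dy\,dt .
\]
Integrate by parts in $y$ and use \eqref{prim}. On the support of $g$, both $\tau$ and $1/\tau$ are bounded. So the right-hand side is at most
\[
C\e\int_0^T\!\!\int_{|X|\le L}\Big(1+\sqrt\rho\,|u_y|+\frac{|p_y|}{\sqrt p}\Big)dy\,dt\le C\sqrt\e
\]
in absolute value.\qed

\appendix
\section{Proof of Proposition \ref{prop:ex}}\label{app}
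In the bi-Lipschitz coordinate $z=\int_0^ym$, the system reads
\[
\tau_t=u_z,\qquad m^{-1}u_t+p(\tau)_z=\e(u_z/\tau)_z .
\]
The medium appears only as a bounded, positive, time-independent factor of $u_t$. The usual $H^1$ iteration, in which the linearized equation is tested with $u-u_0$ and with $u_t$, never differentiates this factor. It gives a unique local solution in the stated class. This solution continues as long as $\tau$, $1/\tau$ and the $H^1$ norms stay bounded.

Fix $\e$ and a bounded time interval. By \eqref{en}, every unit interval contains a point where $C^{-1}\le\tau\le C$, and $\e\|(\log\tau)_y\|_{L^2}=\|u-w\|_{L^2}\le C$. Hence $\tau$, $1/\tau$ and $\|\tau_y\|_{L^2}$ are bounded. Multiplying the momentum equation by $u_t$ gives
\[
\|u_t\|_{L^2}^2+\frac\e2\frac d{dt}\int_\RR\frac{u_y^2}v\,dy=-\int_\RR p_yu_t\,dy-\frac\e2\int_\RR\frac{u_y^3}{v^2}\,dy .
\]
Since $\e(u_y/v)_y=u_t+p_y$, we have $\|u_y/v\|_\infty^2\le C_\e\|u_y\|_{L^2}(1+\|u_t\|_{L^2})$. The right-hand side above is therefore at most $\frac12\|u_t\|_{L^2}^2+C_\e(1+\|u_y\|_{L^2}^4)$. As $\|u_y\|_{L^2}^2$ is integrable in time by \eqref{en}, Gronwall's lemma bounds $\|u_y\|_{L^2}$. The solution is thus global.\qed

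\end{document}
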